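\documentclass[conference,onecolumn]{IEEEtran}

\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsfonts}
\usepackage{times}
\usepackage{cite}

\newtheorem{defi}{Definition}
\newtheorem{theo}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\cY}{{\mathcal Y}}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\bE}{{\mathbb E}}
\newcommand{\pr}[1]{\operatorname{Pr}\left\{#1\right\}}

\begin{document}

\title{Secure Lossy Source-Channel Wiretapping:\\ A Short Proof of the Inner Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The inner bound of Villard, Piantanida and Shamai for lossy transmission over a wiretap channel, with side information at both receivers, is revisited. A short and self-contained proof of the whole region, boundary included, is given. Source and channel sequences are hashed together into one public label, whose entropy is bounded by Jensen's inequality. This single bound, applied once for each terminal, yields the encoder, the decoder and the equivocation rate. The proof needs no codebooks, typical sets, rate splitting, dummy messages or Fourier-Motzkin elimination, and it invokes no coding theorem.
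\end{abstract}

%==============================================================================
\section{Introduction}

Suppose that Alice describes a memoryless source to Bob over a noisy channel which is overheard by Eve, and that both listeners hold observations correlated with the source. Bob must reach a prescribed distortion, while Eve should remain as uncertain as possible. This model combines the wiretap channel~\cite{wyner,ck} with Wyner-Ziv coding~\cite{wz}. Villard, Piantanida and Shamai~\cite{vps} studied it for arbitrary channels and side information. Their main coding theorem~\cite[Theorem~1]{vps} is an inner bound on the rate-distortion-equivocation region, and it supplies the direct part of each of their optimality results.

The theorem is sketched in~\cite{vps}, and the only complete proof known to us is in~\cite[Section~IV]{vps-journal}. There, a two-layer secure source code~\cite{vp} is connected to a two-layer wiretap code through a recombination of bin indices. This takes four random codebooks, six typicality searches and seven auxiliary rates. A dedicated equivocation analysis, the elimination of the rates and a channel prefix then give the result. Related models have since been treated with the likelihood encoder and soft covering~\cite{scp,kmt}.

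Another line of work builds codes from hash functions. Renes and Renner~\cite{rr} and Muramatsu~\cite{muramatsu} followed this approach, and Yassaee, Aref and Gohari~\cite{osrb} developed a general method, the \emph{output statistics of random binning}. We take our starting point from~\cite{osrb}: draw i.i.d.\ sequences first, hash nested collections of them, and regard the hash values as common randomness to be fixed at the end. Our only lemma is a two-layer variant of the privacy amplification bounds of Bennett \emph{et al.}~\cite{bbcm} and Hayashi~\cite{hayashi}, and its proof uses their collision argument and Hayashi's exponent device. Such bounds were applied to the equivocation of a confidential message in~\cite{hm}, and Jensen's inequality is used in a similar way in~\cite{oneshot}.

In this paper, we show that this lemma alone proves the inner bound, provided that source and channel variables are hashed \emph{jointly}. The two rate conditions then say that the hash value is nearly independent of the source, and the loss in equivocation is what its second half reveals. Section~\ref{sec:main} states the theorem and the lemma, which are proved in Sections~\ref{sec:proof} and~\ref{sec:lemma}. Section~\ref{sec:discussion} compares the argument with earlier ones. The outer bound of~\cite{vps} is a separate result and is not considered here.

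\subsection*{Notations}
All alphabets are finite and logarithms are in base~$2$. We write $x^n=(x_1,\dots,x_n)$ and $[x]_+=\max\{0,x\}$. Besides basic properties of entropy, the inequalities of Jensen, Markov and Fano, and the weak law of large numbers, two textbook facts are used.
\begin{itemize}
\item \emph{Pinsker's inequality, in coupling form.} Two distributions $P,P'$ on a finite set have a coupling whose components differ with probability $\frac12\|P-P'\|_1\leq\sqrt{\mathrm{KL}(P\|P')}$, where $\mathrm{KL}$ is relative entropy.
\item \emph{Hoeffding's lemma.} If $\bE[\Theta]=0$ and $|\Theta|\leq\beta$, then $\bE[e^{\lambda\Theta}]\leq e^{\lambda^2\beta^2/2}$ for every real $\lambda$.
\end{itemize}

%==============================================================================
\section{Problem Definition and Main Result}
\label{sec:main}

\subsection{Problem Definition}

The triples $(A_i,B_i,E_i)$ are i.i.d.\ with law $p(abe)$. Their components are seen by Alice, Bob and Eve, respectively. A memoryless channel $p(yz|x)$ carries Alice's input $X$ to Bob, who receives $Y$, and to Eve, who receives $Z$. A distortion measure $d:\cA\times\cA\to[0,d_{\max}]$, with $d_{\max}<\infty$, is extended to sequences by averaging over the coordinates.

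\begin{defi}
An $(n,m)$-code consists of a stochastic encoder $P(x^m|a^n)$ and a decoder $g:\cY^m\times\cB^n\to\cA^n$. A tuple $(k,D,\Delta)\in\bR_+^3$ is \emph{achievable} if, for every $\varepsilon>0$, some code satisfies
\[
\frac mn\leq k+\varepsilon\ ,\qquad
\bE\big[d(A^n,g(Y^m,B^n))\big]\leq D+\varepsilon\ ,\qquad
\frac1n H(A^n|E^nZ^m)\geq\Delta-\varepsilon\ .
\]
\end{defi}

\subsection{Main Result}

\begin{theo}[Inner Bound~\cite{vps}]
\label{th:inner}
Consider any joint distribution $p(u|v)p(v|a)p(abe)\,p(q|t)p(t|x)p(x)p(yz|x)$ and any function $\hat A:\cV\times\cB\to\cA$. A tuple $(k,D,\Delta)\in\bR_+^3$ is achievable whenever
\begin{IEEEeqnarray}{rCl}
I(U;A|B) &\leq& kI(Q;Y)\ ,\label{eq:rate1}\\
I(V;A|B) &\leq& kI(T;Y)\ ,\label{eq:rate2}\\
D &\geq& \bE\big[d(A,\hat A(V,B))\big]\ ,\label{eq:dist}\\
\Delta &\leq& H(A|UE)-\big[I(V;A|UB)-k\sigma\big]_+\ ,\label{eq:equiv}
\end{IEEEeqnarray}
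where $\sigma=I(T;Y|Q)-I(T;Z|Q)$, which may have either sign.
\end{theo}

\subsection{Coding Scheme Based on a Joint Hash}

Let $W=(W_1,W_2)$ be a pair of random variables, let $\ell_1,\ell_2\geq0$ be integers, and put $\ell=\ell_1+\ell_2$. Let $\Phi=(\phi_1,\phi_2)$ be two uniformly random functions, independent of each other and of all other variables, with values in $\{0,1\}^{\ell_1}$ and $\{0,1\}^{\ell_2}$. The \emph{label} of $W$ is
\[
L=\big(\phi_1(W_1),\,\phi_2(W_1,W_2)\big)\ .
\]
To an observer who knows $\Phi$ and some variable $S$, the entropy of $L$ is clearly at most each of
\[
h_1=H(W|S)\ ,\qquad h_2=H(W_1|S)+\ell_2\ ,\qquad h_3=\ell\ .
\]
The next lemma says that the best of these three bounds is almost attained.

\begin{lemma}
\label{lem:hash}
Let $W_1,W_2,S$ be sequences of length $N$ whose coordinates $(W_{1,i},W_{2,i},S_i)$ are independent across $i$, with laws taken from a fixed finite list. Let $\gamma\geq0$ be the gap between the two smallest of $h_1,h_2,h_3$. Then
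\[
H(L|S\Phi)\ \geq\ \min\{h_1,h_2,h_3\}-\alpha\sqrt N\,2^{-\gamma/\sqrt N}\ ,
\]
where $\alpha$ depends only on the list.
\end{lemma}

The error term is always $O(\sqrt N)$, and it vanishes if $\gamma$ grows linearly with $N$. We take $W_1=(U^n,Q^m)$ and $W_2=(V^n,T^m)$, and use the lemma three times:
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{l|l|l|l}
Terminal & $S$ & Minimum & Consequence\\\hline
Alice & $A^n$ & $h_3$ & the label can be agreed upon in advance\\
Bob & $(B^n,Y^m)$ & $h_1$ & the label lets him recover $W$\\
Eve & $(A^n,W_1,E^n,Z^m)$ & $\min\{h_1,\ell_2\}$ & the label leaks about $[\ell_2-h_1]_+$ bits at most
\end{tabular}
\end{center}
Once the label is agreed upon, Alice just samples $X^m$ from its conditional law given the source, the hash functions and that label.

%==============================================================================
\section{Proof of Theorem~\ref{th:inner} (Inner Bound)}
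\label{sec:proof}

\subsubsection*{Preliminaries}
If $I(T;Y)=0$, then~\eqref{eq:rate2} makes $V$ independent of $A$ given $B$. In this case Alice sends one fixed symbol, and the equivocation rate is $H(A|E)\geq\Delta$. On seeing $b$, Bob outputs $\hat A(v,b)$ for a $v$ minimizing $\bE[d(A,\hat A(v,b))|B=b]$. This is no worse than drawing $v$ from $p(v|b)$, so his distortion is at most $D$.

Assume from now on that $I(T;Y)>0$. We may also assume $H(U|B)\geq1$, since appending an independent fair bit to $U$ affects none of the hypotheses. Fix $\varepsilon\in(0,1)$ and set
\[
m=\lceil(k+\varepsilon)n\rceil\ ,\qquad \delta=\tfrac\varepsilon2\min\{1,I(T;Y)\}\ .
\]
All limits below are taken as $n\to\infty$.

\subsubsection*{The Label}
Draw $n$ i.i.d.\ copies of $(U,V,A,B,E)$ and, independently, $m$ i.i.d.\ copies of $(Q,T,X,Y,Z)$. Let $W_1=(U^n,Q^m)$ and $W_2=(V^n,T^m)$. Entropies split into a source part and a channel part, so the Markov chains $U-V-A-(B,E)$ and $Q-T-(Y,Z)$ give
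\begin{IEEEeqnarray}{rCl}
H(W_1|A^n)-H(W_1|B^nY^m) &=& mI(Q;Y)-nI(U;A|B)\ \geq\ 0\ ,\label{eq:id1}\\
H(W|A^n)-H(W|B^nY^m) &=& mI(T;Y)-nI(V;A|B)\ \geq\ 2n\delta\ ,\label{eq:id2}\\
H(W_2|W_1B^nY^m)-H(W_2|W_1A^nE^nZ^m) &=& nI(V;A|UB)-m\sigma\ .\label{eq:id3}
\end{IEEEeqnarray}
The two inequalities come from~\eqref{eq:rate1} and~\eqref{eq:rate2}. Let $L$ be the label of $W$ with lengths
\[
\ell_1=\big\lfloor H(W_1|B^nY^m)-n\delta\big\rfloor\ ,\qquad
\ell_2=\big\lceil H(W_2|W_1B^nY^m)+2n\delta\big\rceil\ .
\]
Here $\ell_1\geq0$ because $H(U|B)\geq1$, and
\begin{equation}
\label{eq:length}
\big|\,\ell-H(W|B^nY^m)-n\delta\,\big|\leq1\ .
\end{equation}
Lemma~\ref{lem:hash} applies with $N=n+m$ to each $S$ in the table above (for Alice, the last $m$ coordinates of $S$ are constant). When $\gamma\geq n\delta-1$, its error term is at most
\[
\eta_n=\alpha\sqrt N\,2^{-(n\delta-1)/\sqrt N}\ \longrightarrow\ 0\ .
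\]

\subsubsection*{Encoding at Alice}
Take $S=A^n$. By~\eqref{eq:id2} and~\eqref{eq:length}, $h_1\geq\ell+n\delta-1$. By~\eqref{eq:id1}, $h_2\geq\ell+n\delta$. The lemma therefore gives
\[
\ell-H(L|A^n\Phi)\leq\eta_n\ .
\]
The left-hand side is the mean relative entropy of the law of $L$ given $(A^n,\Phi)$ with respect to the uniform law on $\{0,1\}^\ell$. For each value of $(A^n,\Phi)$, couple these two laws as in Pinsker's inequality. This defines a variable $K$, drawn from $(A^n,\Phi,L)$ with fresh randomness, which is uniform given $(A^n,\Phi)$. By concavity of the square root,
\begin{equation}
\label{eq:coupling}
\pr{K\neq L}\leq\sqrt{\eta_n}\ .
\end{equation}

The pair $C=(\Phi,K)$ is \emph{exactly} independent of $A^n$. Moreover, $(W,X^m,C)$ is produced from $A^n$ and independent randomness, and $(Y^m,Z^m)$ is produced from $X^m$ by the channel. Hence
\begin{equation}
\label{eq:code}
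p(a^nb^ne^nx^my^mz^m|c)=p(a^nb^ne^n)\;p(x^m|a^n,c)\;p(y^mz^m|x^m)\ .
\end{equation}
Conditioning on $C=c$ is thus the same as running the stochastic encoder $p(x^m|a^n,c)$ on the true source and channel. It remains to give a decoder for each $c$, and to find a good $c$.

\subsubsection*{Distortion at Bob}
Take $S=(B^n,Y^m)$. Now $h_2\geq h_1+2n\delta$ by the choice of $\ell_2$, and $h_3\geq h_1+n\delta-1$ by~\eqref{eq:length}. Since $L$ is a function of $(W,\Phi)$, the lemma gives
\[
H(W|S\Phi L)=H(W|S)-H(L|S\Phi)\leq\eta_n\ .
\]
Let $\psi(S,\Phi,L)$ be a most likely value of $W$ given $(S,\Phi,L)$, with $\psi$ arbitrary on arguments of probability zero. It errs with probability at most $\eta_n$, because every distribution $P$ satisfies $1-\max P\leq-\log\max P\leq H(P)$.

Bob computes $\psi(S,\Phi,K)$, reads off its component $\hat V^n$, and outputs $\hat A_i=\hat A(\hat V_i,B_i)$. For fixed $C=c$, this is a function of $(Y^m,B^n)$. By~\eqref{eq:coupling}, $\pr{\hat V^n\neq V^n}\leq\eta_n+\sqrt{\eta_n}$. The terms $d(A_i,\hat A(V_i,B_i))$ are i.i.d.\ and bounded, with mean at most $D$ by~\eqref{eq:dist}. The law of large numbers then yields
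\begin{equation}
\label{eq:bob}
\bE\Big[\big[d(A^n,\hat A^n)-D\big]_+\Big]\longrightarrow0\ .
\end{equation}

\subsubsection*{Equivocation Rate at Eve}
Reveal $W_1$ to Eve and write $G=(W_1,E^n,Z^m)$, so that $H(A^n|G\Phi)=nH(A|UE)$. Then
\begin{equation}
\label{eq:chain}
H(A^n|E^nZ^mC)\ \geq\ H(A^n|G\Phi LK)\ \geq\ nH(A|UE)-I(A^n;L|G\Phi)-H(K|L)\ .
\end{equation}
By~\eqref{eq:coupling} and Fano's inequality, $H(K|L)\leq1+\ell\sqrt{\eta_n}=o(n)$.

The first half of $L$ is determined by $(G,\Phi)$, so $H(L|G\Phi)\leq\ell_2$. Take $S=(A^n,G)$ in the lemma, for which $h_1=H(W_2|A^nG)$ and $h_2=\ell_2\leq h_3$. We obtain
\begin{IEEEeqnarray*}{rCl}
I(A^n;L|G\Phi)
&\leq& \ell_2-\min\big\{H(W_2|A^nG),\,\ell_2\big\}+O(\sqrt n)\\
&=& \big[\ell_2-H(W_2|A^nG)\big]_++O(\sqrt n)\\
&=& \big[nI(V;A|UB)-m\sigma+2n\delta\big]_++O(\sqrt n)\ ,
\end{IEEEeqnarray*}
where the last step is~\eqref{eq:id3}. Insert this in~\eqref{eq:chain}, and use $m/n\to k+\varepsilon$, $2\delta\leq\varepsilon$ and~\eqref{eq:equiv}:
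\begin{equation}
\label{eq:eve}
\frac1nH(A^n|E^nZ^mC)\geq\Delta-(1+|\sigma|)\,\varepsilon-o(1)\ .
\end{equation}

\subsubsection*{End of Proof}
Let $D_c$ and $\Delta_c$ be the distortion and the equivocation rate of the code indexed by $c$. By~\eqref{eq:code}, $D_c=\bE[d(A^n,\hat A^n)|C=c]$, and $\bE[\Delta_C]$ is the left-hand side of~\eqref{eq:eve}. From~\eqref{eq:bob} and the inequalities of Jensen and Markov, $\pr{D_C>D+\varepsilon}\to0$. As $0\leq\Delta_c\leq\log|\cA|$, discarding these codes changes the mean of $\Delta_C$ by $o(1)$. For large $n$, one of the remaining codes therefore has
\[
\frac mn\leq k+2\varepsilon\ ,\qquad D_c\leq D+\varepsilon\ ,\qquad \Delta_c\geq\Delta-(2+|\sigma|)\,\varepsilon\ .
\]
Since $\varepsilon$ is arbitrary, $(k,D,\Delta)$ is achievable.\hfill$\blacksquare$

%==============================================================================
\section{Proof of Lemma~\ref{lem:hash} (Entropy of the Label)}
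\label{sec:lemma}

\subsubsection*{Collisions}
We have $H(L|S\Phi)=-\bE[\log\Pi]$, where
\[
\Pi=\sum_{w'}p(w'|S)\,\mathbf 1\{w'\text{ and }W\text{ have the same label under }\Phi\}\ .
\]
Fix $(W,S)=(w,s)$ and average over $\Phi$. A pair $w'\neq w$ has the same label as $w$ with probability $2^{-\ell_2}$ if $w_1'=w_1$, and with probability $2^{-\ell}$ otherwise. Hence
\[
\bE[\Pi\,|\,W,S]\ \leq\ p(W|S)+p(W_1|S)\,2^{-\ell_2}+2^{-\ell}\ .
\]
Write these three terms as $2^{-\xi_1},2^{-\xi_2},2^{-\xi_3}$, so that $\bE[\xi_i]=h_i$. Let $h_j$ be the smallest mean. Jensen's inequality gives
\begin{equation}
\label{eq:jensen}
H(L|S\Phi)\ \geq\ -\bE\Big[\log\sum_i2^{-\xi_i}\Big]
\ =\ h_j-\bE\Big[\log\Big(1+\sum_{i\neq j}2^{\xi_j-\xi_i}\Big)\Big]\ .
\end{equation}

\subsubsection*{End of Proof}
Let $\rho=1/\sqrt N\leq1$. The map $y\mapsto y^\rho$ is subadditive, so for $y,y'\geq0$,
\[
\log(1+y+y')\ \leq\ \tfrac1\rho\log\big(1+y^\rho+(y')^\rho\big)\ \leq\ \tfrac2\rho\big(y^\rho+(y')^\rho\big)\ .
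\]
For $i\neq j$, the variable $\xi_j-\xi_i$ equals its mean, which is at most $-\gamma$, plus $N$ independent centered terms. These terms are bounded in absolute value by a constant $\beta$ depending only on the list of laws. By Hoeffding's lemma,
\[
\bE\big[2^{\rho(\xi_j-\xi_i)}\big]\ \leq\ 2^{-\rho\gamma}\,e^{N\rho^2\beta^2/2}\ =\ e^{\beta^2/2}\,2^{-\gamma/\sqrt N}\ .
\]
Substituting both bounds in~\eqref{eq:jensen} proves the lemma with $\alpha=4e^{\beta^2/2}$.\hfill$\blacksquare$

%==============================================================================
\section{Discussion}
\label{sec:discussion}

Each rate or equivocation inequality of Theorem~\ref{th:inner} corresponds to one of the identities~\eqref{eq:id1}--\eqref{eq:id3}, which is why no rates are left to eliminate. The other devices of~\cite{vps,vps-journal} also become unnecessary. No bits pass from a source code to a channel code, so none have to be recombined. The dummy message and the channel prefix are both absorbed in the sampling of $X^m$. No covering or Markov lemma is needed, because the source and channel sequences are exactly i.i.d.\ until $C$ is fixed in the last step.

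The argument is also lighter than the general method of~\cite{osrb} on which it is modelled. That method relies on an independence theorem for low binning rates and on the Slepian-Wolf theorem for high ones, and it transfers the conclusions between two nearby joint distributions. Lemma~\ref{lem:hash} covers both regimes at once, and its minimum produces the $[\,\cdot\,]_+$ in~\eqref{eq:equiv} without a case distinction. Adjoining $K$ keeps the whole analysis on one probability space.

\subsection*{Application to hybrid coding}

The independence of source and channel variables served only to evaluate entropies. Let $m=n$, draw all variables i.i.d.\ from any law $p(abe)p(uvx|a)p(yz|x)$, and take $W=(U^n,V^n)$. Then $H(A^n|G)=nH(A|UEZ)$, and the left-hand sides of~\eqref{eq:id1}--\eqref{eq:id3} become $n$ times
\[
I(U;BY)-I(U;A)\ ,\qquad I(UV;BY)-I(UV;A)\ ,\qquad I(V;AZ|U)-I(V;BY|U)\ .
\]
If the first quantity is nonnegative and the second is strictly positive, the same proof with $\delta$ small enough shows that $(1,D,\Delta)$ is achievable for
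\[
D\geq\bE\big[d(A,\hat A(V,B,Y))\big]\ ,\qquad
\Delta\leq H(A|UEZ)-\big[I(V;AZ|U)-I(V;BY|U)\big]_+\ .
\]
When $X$ is a function of $(V,A)$, we have $I(A;Z|UE)+I(V;AZ|U)=I(V;A|U)+I(X;Z|UE)$. The last bound is then the equivocation rate of the hybrid digital/analog scheme of~\cite[Theorem~3]{vps-hybrid}, which was obtained there by a separate construction.

%==============================================================================
\end{document}
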